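\documentclass[10pt]{report}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[teo]{Definition}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\one{\mathbf 1}

\begin{document}

\begin{center}
\textbf{INDECOMPOSABLE REGULAR HYPERGRAPHS AND \\ MOVING CURVES ON LOSEV-MANIN SPACES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.8cm}
\begin{center}
\textbf{Abstract}
\end{center}

A regular hypergraph is indecomposable if it has no nonempty proper regular subhypergraph on the same vertices. Alon and Vu determined the growth of the largest degree of such a hypergraph when edges may be repeated. We solve the problem without repeated edges: on $n$ vertices the largest degree is $2^{n-(2+o(1))n/\log_2 n}$. When repetitions are allowed, the same expression gives the largest number of distinct edges, and also the logarithm of the number of indecomposable regular hypergraphs.

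In toric terms, this determines the doubly exponential growth of the Hilbert basis of the cone of moving curves of the Losev-Manin space $\bar L_n$, a cone with at most $2^{n^2}$ extremal rays.

\tableofcontents

\chapter{Introduction}

A \emph{hypergraph} on $[n]=\{1,\dots,n\}$ is a finite nonempty multiset of nonempty subsets of $[n]$, called \emph{edges}. It is \emph{simple} if no edge is repeated, and \emph{regular of degree $k$} if each element of $[n]$ lies in exactly $k$ edges. A regular hypergraph is \emph{indecomposable} if no nonempty proper submultiset of its edges is a regular hypergraph on $[n]$. The partitions of $[n]$ are the examples of degree one, and an odd cycle is an example of degree two. By Gordan's Lemma there are only finitely many examples for each $n$.

These objects occur under several names. They are the irreducible uniform covers of Bollob\'as and Thomason \cite{bt}, and the indecomposable exact covers of Graver \cite{graver}. In game theory they are the integral counterpart of the minimal balanced collections of Shapley \cite{shapley}. They are also the indecomposable nonnegative relations among the rays of the permutohedral fan, so they generate the monoid of moving curve classes of the corresponding toric variety.

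In this paper we determine how many of them there are and how many different edges they can have. All logarithms are to base $2$.

\section{Hypergraphs with many distinct edges}

Let $D(n)$ be the largest degree of an indecomposable regular hypergraph on $[n]$. Estimating $D(n)$ is the classical \emph{maximum depth problem}. Huckemann, Jurkat and Shapley proved that $D(n)\leq (n+1)^{(n+1)/2}$, and exponential lower bounds were found by Shapley and by van Lint and Pollak (see \cite{graver}). Alon and Berman \cite{ab} related the problem to the Steinitz Lemma and to invariant theory. Building on a construction of H\aa stad \cite{hastad}, Alon and Vu \cite{av} then proved that
$$
D(n)=n^{(1/2+o(1))n}.
$$

A simple hypergraph has degree at most $2^{n-1}$, so the size of $D(n)$ is due to edges of very high multiplicity. The formula therefore does not determine the following three numbers:
\begin{itemize}
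\item $D_0(n)$, the largest degree of a \emph{simple} indecomposable regular hypergraph on $[n]$;
\item $E(n)$, the largest number of \emph{distinct} edges of an indecomposable regular hypergraph on $[n]$;
\item $I(n)$, the number of indecomposable regular hypergraphs on $[n]$.
\end{itemize}
We know of no earlier upper bound for $D_0(n)$, $E(n)$ or $\log I(n)$ that is smaller than $2^n$ by a superpolynomial factor. Our main result shows that all three are smaller than $2^n$ by the same such factor.\\

\noindent\textbf{Theorem \ref{main}.} Each of the numbers $\log D_0(n)$, $\log E(n)$ and $\log\log I(n)$ is equal to
$$
n-\big(2+o(1)\big)\frac{n}{\log n}.
$$

The lower bounds are a short deduction from the theorem of Alon and Vu. About $2n/\log n$ vertices are used to force indecomposability, and the other vertices are used to tell parallel edges apart.

The main content of the theorem is the matching upper bound. We regard the hypergraph as a sequence of lattice vectors with sum zero. If it has many distinct terms, then exchanges of terms can change the sum of a subsequence by any vector in a large difference set $Y-Y$. We order the sequence so that its partial sums are small and the exchanges are available in every long interval. Indecomposability then forces many translates of $Y$ to be disjoint, and a packing argument finishes the proof. The ordering is obtained from vector balancing results of Banaszczyk \cite{bana} and of Kulkarni, Reis and Rothvoss \cite{krr}. The exchanges are built from sunflowers with equal sums, a device of Erd\H{o}s and S\'ark\"ozy \cite{es}.

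\section{Moving curves on Losev-Manin spaces}

The Losev-Manin space $\bar L_n$ of \cite{lm} is the smooth projective toric variety of the permutohedral fan in dimension $n-1$. Mons\^ores de Melo Santos \cite{mon} proved that the extremal rays of the cone of moving curves of a $\mathbb Q$-factorial projective toric variety correspond to the minimal positive relations among the rays of its fan. For $\bar L_n$ there are at most $2^{n^2}$ of these. Many more classes are needed to generate the lattice points of the cone.\\

\noindent\textbf{Corollary \ref{toric}.} The Hilbert basis of the cone of moving curves of $\bar L_n$ has
$$
2^{2^{n-(2+o(1))n/\log n}}
$$
elements. The largest number of invariant prime divisors having positive intersection with one of these classes is $2^{n-(2+o(1))n/\log n}$.

\section{Organization of the paper}

Chapter 2 translates the problem into one about zero-sum sequences and states the results that we quote. Chapter 3 studies differences in dense subsets of the discrete cube. Chapter 4 contains the upper bound, the construction, the proof of Theorem \ref{main} and the toric application.

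\chapter{Preliminaries}

\noindent\textbf{Notation:} We write $\one$ for the all-ones vector and $\one_S$ for the indicator vector of a set $S$. A \emph{subsequence} is given by an arbitrary subset of the indices. The terms $o(\cdot)$ and $O(\cdot)$ refer to the dimension tending to infinity. They are uniform over the sets and sequences under consideration.

\section{Zero-sum sequences}

\begin{de}
A nonempty finite sequence in $\Z^d$ is a \emph{minimal zero-sum sequence} if its sum is zero and no nonempty proper subsequence has sum zero.
\end{de}

For a nonempty set $S\subset[n]$, put
$$
v_S=\big(\one_S(i)-\one_S(n)\big)_{1\leq i<n}\in\Z^{n-1}.
$$
Thus $v_S$ is the class of $\one_S$ in $\Z^n/\Z\one\simeq\Z^{n-1}$. The map $S\mapsto v_S$ is injective, and one of $v_S$, $-v_S$ lies in $\{0,1\}^{n-1}$. A hypergraph is regular and indecomposable exactly when the vectors $v_S$ of its edges form a minimal zero-sum sequence.

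For constructions it is easier to work with sign vectors.

\begin{lemma}\label{dictionary}
\begin{enumerate}
\item[(a)] For every $d\geq 1$ there is a minimal zero-sum sequence in $\{\pm1\}^d$ of length at least $D(d)$.
\item[(b)] Let $u_1,\dots,u_N$ be a minimal zero-sum sequence in $\{\pm1\}^d$. Append to each $u_j$ the negative of its first coordinate, and let $S_j\subset[d+1]$ be the set of positive coordinates of the resulting vector. Then $S_1,\dots,S_N$ is an indecomposable regular hypergraph of degree $N/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take an indecomposable regular hypergraph on $[d]$ of degree $D(d)$. The vectors $2\one_S-\one$ of its edges add up to $a\one$ for some $a\in\Z$. Append $|a|$ copies of $-\operatorname{sign}(a)\one$. The edges that occur in a zero-sum subsequence cover all vertices equally often, so either none or all of them occur. After passing to the complementary subsequence, we may assume that none occurs. The subsequence then consists of copies of one nonzero vector, so it is empty.

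(b) Each $S_j$ contains exactly one of the vertices $1$ and $d+1$. Hence a subfamily is regular if and only if every vertex lies in exactly half of its members. This happens if and only if the corresponding vectors $u_j$ have sum zero.
\end{proof}

\begin{teo}[Alon-Vu, \cite{av}]\label{alonvu}
We have $\log D(d)=\big(\frac12+o(1)\big)d\log d$.
\end{teo}

\section{Rearrangements}

\begin{teo}[Steinitz Lemma, \cite{gs}]\label{steinitz}
Let $x_1,\dots,x_N\in\R^d$ have sum zero, and suppose that $\|x_j\|_\infty\leq1$ for all $j$. Then the vectors can be ordered so that every partial sum has $\ell_\infty$-norm at most $d$.
\end{teo}

In a minimal zero-sum sequence of length $N$, the partial sums of lengths $0,\dots,N-1$ are distinct for every ordering. As in \cite{ab}, this gives the next bound.

\begin{cor}\label{length}
A minimal zero-sum sequence in $\{-1,0,1\}^d$ has length at most $(2d+1)^d$.
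\end{cor}

To obtain the constant $2$ in Theorem \ref{main}, we need partial sums whose average coordinate has size $d^{1/2+o(1)}$. We use the following subgaussian form of Banaszczyk's theorem on signed series \cite{bana}.

\begin{teo}[Kulkarni-Reis-Rothvoss, \cite{krr}]\label{signs}
There is an absolute constant $C$ with the following property. For any vectors $x_1,\dots,x_N$ of norm at most $1$ in a Euclidean space, there is a random vector of signs $(\varepsilon_1,\dots,\varepsilon_N)$ such that
$$
\Pr\Big(\Big|\sum_{j\leq t}\varepsilon_j\langle w,x_j\rangle\Big|>\lambda\Big)\leq 2e^{-\lambda^2/C^2}
$$
for every $t\leq N$, every unit vector $w$ and every $\lambda>0$.
\end{teo}

The passage from signs to orderings in the next proof is due to Chobanyan \cite{cho}.

\begin{lemma}\label{order}
Let $x_1,\dots,x_N$ be vectors of norm at most $1$ in a Euclidean space, with sum zero. Let $W$ be a finite nonempty set of unit vectors. Then the $x_j$ can be ordered so that every partial sum $p$ satisfies
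$$
|\langle w,p\rangle|\leq C\sqrt{\ln(4N|W|)}\qquad\text{for all }w\in W.
$$
\end{lemma}

\begin{proof}
Let $\lambda$ be the right-hand side, and put $\|x\|_W=\max_{w\in W}|\langle w,x\rangle|$. Choose an ordering that minimizes $\beta=\max_t\|x_1+\dots+x_t\|_W$. By Theorem \ref{signs} and a union bound, there are signs such that $\|\varepsilon_1x_1+\dots+\varepsilon_tx_t\|_W\leq\lambda$ for all $t$.

Let $p_t^+$ and $p_t^-$ be the sums of those $x_j$ with $j\leq t$ that have sign $+1$ and $-1$ respectively. Then $\|p_t^\pm\|_W\leq(\beta+\lambda)/2$. List the terms of sign $+1$ in their present order, followed by the terms of sign $-1$ in reverse order. Since the total is zero, each new partial sum has the form $p_t^+$ or $-p_t^-$. The choice of the ordering gives $\beta\leq(\beta+\lambda)/2$, that is, $\beta\leq\lambda$.
\end{proof}

\section{Three combinatorial facts}

A \emph{sunflower} is a family of distinct sets in which any two members have the same intersection, called the \emph{kernel}. Its \emph{petals} are the members with the kernel removed.

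\begin{teo}[Erd\H{o}s-Rado, \cite{er}]\label{sunflower}
A family of more than $m!\,(t-1)^m$ sets of size $m$ contains a sunflower with $t$ members.
\end{teo}

\begin{lemma}\label{concentration}
Let $A,B\subset\{0,1\}^d$ be nonempty sets at Hamming distance at least $h$. Then $|A|\,|B|\leq4^de^{-h^2/d}$.
\end{lemma}

\begin{proof}
Let $a$ be the mean distance to $A$ of a uniformly random point of the cube. The bounded differences inequality \cite{mcd} gives $|A|\leq2^de^{-2a^2/d}$ and $|B|\leq2^de^{-2\max(h-a,0)^2/d}$. Finally, $a^2+\max(h-a,0)^2\geq h^2/2$.
\end{proof}

\begin{lemma}\label{box}
Let $L$ and $R$ be positive integers. The number of points of $\Z^d$ within $\ell_1$-distance $R$ of $\{0,\dots,L-1\}^d$ is at most $L^d\exp\big(2\sqrt{2dR/L}\big)$.
\end{lemma}

\begin{proof}
Suppose that exactly $j$ coordinates of such a point lie outside $[0,L-1]$. Their distances to this interval are positive integers with sum at most $R$. With $x=2dR/L$, the number of points is therefore
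$$
\sum_j\binom dj\binom Rj2^jL^{d-j}\leq L^d\sum_j\frac{x^j}{(j!)^2}\leq L^d\Big(\sum_j\frac{x^{j/2}}{j!}\Big)^2=L^de^{2\sqrt x}.
$$
\end{proof}

\chapter{Dense Subsets of the Cube}\label{dense}

Throughout this chapter $d$ is large, and $F\subset\{0,1\}^d$ satisfies
$$
|F|=2^{d-k},\qquad 0\leq k\leq\frac{2d}{\log d}.
$$
In particular $|F|=2^{d-o(d)}$. Put $h=\lceil d/(\log d)^{1/3}\rceil$. Let $V$ be the set of nonzero vectors in $\{-1,0,1\}^d$ with at most $h$ nonzero coordinates. Since $h=o(d)$, we have $|V|=2^{o(d)}$.

\section{Frequent differences}

\begin{de}
Put $K=|F|/(2|V|)$. A vector $e\in V$ is \emph{frequent} if there are at least $K$ elements $f\in F$ with $f+e\in F$.
\end{de}

Note that $e$ is frequent if and only if $-e$ is. In sums of frequent vectors we always allow repetitions.

\begin{lemma}\label{cluster}
There is a set $F'\subset F$ with $|F'|\geq|F|/12$ such that the difference of any two elements of $F'$ is a sum of at most $2d$ frequent vectors.
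\end{lemma}

\begin{proof}
Delete from $F$ every $f$ such that $f+e\in F$ for some $e\in V$ that is not frequent. At most $|V|K=|F|/2$ elements are deleted. Let $F_1$ be the remaining set. Join two elements of $F_1$ when their Hamming distance is at most $h$. In this graph, adjacent elements differ by a frequent vector.

Choose a vertex, and let $B(r)$ be the ball of radius $r$ around it in the graph. There is an $r\leq d$ with $|B(r+1)|\leq2|B(r)|$, because otherwise $|B(d+1)|>2^{d+1}$. Call $B(r)$ a \emph{cluster}, remove $B(r+1)$, and repeat in the remaining induced subgraph until nothing is left. The clusters have total size $s\geq|F_1|/2\geq|F|/4$. Two different clusters are not joined by an edge, so their Hamming distance exceeds $h$.

Suppose that every cluster has fewer than $s/3$ elements. Then the clusters can be divided into two groups, each containing at least $s/3\geq|F|/12$ elements. Lemma \ref{concentration} gives
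$$
\frac{2^{-4d/\log d}}{144}\leq e^{-h^2/d}\leq e^{-d/(\log d)^{2/3}},
$$
which is false for large $d$. Hence some cluster $F'$ has at least $|F|/12$ elements. Any two of them are joined by a path of length at most $2d$.
\end{proof}

Binary expansions turn $F'$ into a subset of a larger box. The number $k$ behaves like the codimension of this subset.

\begin{prop}\label{digits}
Let $L=2^r$ with $r\geq1$ an integer. There is a set $Y\subset\{0,\dots,L-1\}^d$ with $|Y|\geq L^{d-k-4}$ such that the difference of any two elements of $Y$ is a sum of at most $2dL$ frequent vectors.
\end{prop}

\begin{proof}
With $F'$ as in Lemma \ref{cluster}, put
$$
Y=\Big\{f_0+2f_1+\dots+2^{r-1}f_{r-1}\ \Big|\ f_0,\dots,f_{r-1}\in F'\Big\}.
$$
The vectors $f_i$ are determined by the binary digits of the sum. Thus $|Y|=|F'|^r\geq2^{r(d-k-4)}$. A difference of two elements has the form $\sum_i2^i(f_i-f_i')$, and so it is a sum of at most $2d(L-1)$ frequent vectors.
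\end{proof}

\section{Bundles with equal sums}

We want to change the sum of a subset of $F$ by a frequent vector $e$. Exchanging $f$ for $f+e$ works only when the subset contains $f$ and omits its particular partner $f+e$. The next proposition provides two families in which any member of the first can be exchanged for any member of the second.

\begin{prop}\label{bundles}
Put $m=\lceil\log d\rceil$. There are an integer $M\geq2^{d-o(d)}$, vectors $a_e\in\Z^d$, and pairwise disjoint nonempty sets
$$
A_{e,i},\ B_{e,i}\subset F\qquad(e\text{ frequent},\ 1\leq i\leq M),
$$
each with at most $m$ elements, such that $A_{e,i}$ has sum $a_e$ and $B_{e,i}$ has sum $a_e+e$.
\end{prop}

\begin{proof}
For fixed $e\neq0$, the pairs $\{f,f+e\}\subset F$ are pairwise disjoint, since the cube contains no three collinear points. Put $K'=\lfloor K/(2|V|)\rfloor=2^{d-o(d)}$. For each frequent $e$ in turn, choose $K'$ such pairs that avoid all pairs chosen earlier. This is possible: at most $2K'(|V|-1)$ elements have been used, each of them meets at most one of the pairs for $e$, and there are at least $K\geq2K'|V|$ such pairs. Let $G_e$ be the set of the elements $f$ for which $\{f,f+e\}$ was chosen for $e$.

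Set
$$
M=\left\lfloor\frac{K'}{2m^2(m+1)^{d/m}}\right\rfloor.
$$
Since $\log(m+1)/m\to0$, we have $M=2^{d-o(d)}$. The sum of an $m$-element subset of $G_e$ takes at most $(m+1)^d$ values. Hence some value is taken by at least
$$
\binom{K'}{m}(m+1)^{-d}\geq\Big(\frac{K'}{m}\Big)^m(m+1)^{-d}\geq m^m(2M)^m>m!\,(2M-1)^m
$$
subsets. By Theorem \ref{sunflower}, some $2M$ of these subsets form a sunflower. Its petals are nonempty and pairwise disjoint, and they have a common sum $a_e$.

Take $M$ of the petals as the sets $A_{e,i}$. In each of the other $M$ petals replace one element $f$ by $f+e$, and take the results as the sets $B_{e,i}$. All the sets obtained are disjoint because the chosen pairs are disjoint.
\end{proof}

We refer to the sets $A_{e,i}$ and $B_{e,i}$ as \emph{bundles}.

\chapter{Counting Indecomposable Hypergraphs}

\section{Distinct terms of a zero-sum sequence}

\begin{teo}\label{upper}
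A minimal zero-sum sequence in $\{-1,0,1\}^d$ has at most
$$
2^{d-(2-o(1))d/\log d}
$$
distinct terms in $\{0,1\}^d$.
\end{teo}

\begin{proof}
Let $F$ be the set of terms lying in $\{0,1\}^d$. We may assume that $|F|=2^{d-k}$ with $k\leq2d/\log d$, so the results of Chapter \ref{dense} apply. We must show that $k\geq(2-o(1))d/\log d$.

\vspace{0.2cm}
\emph{Step 1: merging the bundles.} For each element of $F$, fix one of its occurrences in the sequence. Replace the terms in each bundle of Proposition \ref{bundles} by a single term, namely their sum. We obtain a sequence $w_1,\dots,w_N$ with $\|w_j\|_\infty\leq m$. It is again a minimal zero-sum sequence, since a nonempty proper subsequence of it comes from a nonempty proper subsequence of the original one. By Corollary \ref{length}, $N\leq(2d+1)^d$.

For each frequent $e$ we have a class $\mathcal A_e$ of $M$ indices whose terms equal $a_e$, and a class $\mathcal B_e$ of $M$ indices whose terms equal $a_e+e$. Let $\mathcal C_1,\dots,\mathcal C_q$ be the list of all these classes. They are pairwise disjoint, so $qM\leq N$. Lemma \ref{cluster} shows that frequent vectors exist, so $q\geq1$.

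\vspace{0.2cm}
\emph{Step 2: ordering the terms.} Define vectors in $\R^d\times\R^q$ by
$$
x_j=\frac12\left(\frac{w_j}{m\sqrt d},\ \Big(\one_{\mathcal C_l}(j)-\frac MN\Big)_{1\leq l\leq q}\right),\qquad 1\leq j\leq N.
$$
Their sum is zero, and $\|x_j\|_2^2\leq\frac14\big(1+1+q(M/N)^2\big)\leq1$. Let $W$ consist of the $2^d$ vectors $(\sigma/\sqrt d,0)$ with $\sigma\in\{\pm1\}^d$, together with the $q$ coordinate vectors of $\R^q$. Then $\ln(4N|W|)=O(d\log d)$.

Renumber the terms in the order given by Lemma \ref{order}, and write $p_t=w_1+\dots+w_t$. The vectors of $W$ of the first kind give $\|p_t\|_1=O(md\sqrt{d\log d})$. Hence, for large $d$,
\begin{equation}\label{small}
\|p_t\|_1\leq R:=\lfloor d^{3/2}\log^2d\rfloor\qquad(0\leq t\leq N).
\end{equation}
The vectors of the second kind give, for large $d$,
\begin{equation}\label{even}
\Big|\,\big|\mathcal C_l\cap\{1,\dots,t\}\big|-\frac{tM}{N}\Big|\leq d\qquad(0\leq t\leq N,\ 1\leq l\leq q).
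\end{equation}

Put $T=\lfloor M/(10d^2)\rfloor=2^{d-o(d)}$, and $t_i=i\lfloor N/T\rfloor$ for $0\leq i\leq T$. Since $T\leq N$, each interval $(t_i,t_{i+1}]$ has length at least $N/(2T)$. By (\ref{even}), it contains at least
\begin{equation}\label{supply}
\frac{M}{2T}-2d\geq2d^2
\end{equation}
indices from every class.

\vspace{0.2cm}
\emph{Step 3: disjoint translates.} Let $L$ be the power of $2$ with
$$
\sqrt d\,\log^3d\leq L<2\sqrt d\,\log^3d,
$$
and let $Y$ be given by Proposition \ref{digits}. For large $d$ we have $L\leq d$. We claim that the sets $p_{t_i}+Y$, for $0\leq i<T$, are pairwise disjoint.

Suppose that $p_{t_j}+y=p_{t_i}+y'$ with $i<j<T$ and $y,y'\in Y$. The terms indexed by $J=(t_i,t_j]$ then have sum $y'-y$. Write
$$
y-y'=e_1+\dots+e_s,
$$
where each $e_\nu$ is frequent and $s\leq2dL\leq2d^2$. The set $J$ contains $(t_i,t_{i+1}]$, and its complement contains $(t_{T-1},t_T]$. By (\ref{supply}), both contain at least $s$ indices from every class.

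We may therefore choose distinct indices $\alpha_\nu\in\mathcal A_{e_\nu}\cap J$ and distinct indices $\beta_\nu\in\mathcal B_{e_\nu}\setminus J$, for $1\leq\nu\leq s$. Remove the $\alpha_\nu$ from $J$ and insert the $\beta_\nu$. This adds $e_1+\dots+e_s$ to the sum, so the new subsequence has sum zero. Its length is $|J|$, which lies strictly between $0$ and $N$. This contradicts minimality and proves the claim.

\vspace{0.2cm}
\emph{Step 4: counting.} By (\ref{small}), all the translates lie within $\ell_1$-distance $R$ of $\{0,\dots,L-1\}^d$. Since $dR/L\leq d^2/\log d$, Lemma \ref{box} gives
$$
T\,L^{d-k-4}\leq T\,|Y|\leq L^d\exp\Big(\frac{3d}{\sqrt{\log d}}\Big).
$$
Thus $(k+4)\log L\geq\log T-o(d)=d-o(d)$. As $\log L=\big(\frac12+o(1)\big)\log d$, we obtain $k\geq(2-o(1))d/\log d$.
\end{proof}

\section{Sequences of prescribed length}

Theorem \ref{alonvu} provides very long minimal zero-sum sequences in small dimension. To obtain simple hypergraphs for every $n$, we also need control of the length. This costs only logarithmically many further coordinates.

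\begin{lemma}\label{tune}
Let $g$ be sufficiently large, and put $c=\lceil\log g\rceil$. For every even integer $N$ with $(2c+1)^c\leq N\leq D(g)$, there is a minimal zero-sum sequence of length $N$ in $\{\pm1\}^{g+2c}$.
\end{lemma}

\begin{proof}
By Lemma \ref{dictionary}(a), there is a minimal zero-sum sequence $z_1,\dots,z_\ell$ in $\{\pm1\}^c$ with $\ell\geq D(c)$. Its length is even. Theorem \ref{alonvu} and Corollary \ref{length} give $g\leq\ell\leq(2c+1)^c$ for large $g$.

Take also a minimal zero-sum sequence $u_1,u_2,\dots$ in $\{\pm1\}^g$ of length at least $D(g)$, ordered as in Theorem \ref{steinitz}. Let $p=u_1+\dots+u_{N-\ell}$. The coordinates of $p$ are even and have absolute value at most $g\leq\ell$. Hence $-p=y_1+\dots+y_\ell$ for some $y_j\in\{\pm1\}^g$. Consider the following $N$ vectors in $\{\pm1\}^g\times\{\pm1\}^c\times\{\pm1\}^c$:
$$
\big(u_i,\ (-1)^i\one,\ -(-1)^i\one\big)\quad(1\leq i\leq N-\ell),\qquad\quad (y_j,\ z_j,\ z_j)\quad(1\leq j\leq\ell).
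$$
Their sum is zero because $N-\ell$ is even.

Adding the last two blocks of coordinates gives $0$ on a vector of the first kind and $2z_j$ on one of the second kind. So a zero-sum subsequence contains none or all of the vectors of the second kind. After passing to the complement, we may assume that it contains none. Its first block is then a zero-sum subsequence of $u_1,\dots,u_{N-\ell}$. Since $N-\ell<D(g)$, it must be empty.
\end{proof}

\begin{prop}\label{lower}
Let $\varepsilon>0$ and let $d$ be sufficiently large. There is an integer $b\geq d-(2+\varepsilon)d/\log d$ such that at least $2^{2^{b-1}}$ subsets of $\{\pm1\}^d$, each with $2^b$ elements, form minimal zero-sum sequences.
\end{prop}

\begin{proof}
Put
$$
g=\Big\lceil\Big(2+\frac\varepsilon2\Big)\frac{d}{\log d}\Big\rceil,\qquad c=\lceil\log g\rceil,\qquad b=d-g-2c-1.
$$
For large $d$, the integer $b$ satisfies the stated inequality and $(2c+1)^c\leq2^b$. By Theorem \ref{alonvu}, we also have $\log D(g)=(1+\varepsilon/4+o(1))d\geq b$. Lemma \ref{tune} gives a minimal zero-sum sequence $u_1,\dots,u_{2^b}$ in $\{\pm1\}^{g+2c}$.

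Let $Q=\{y_1,\dots,y_{2^b}\}\subset\{\pm1\}^{b+1}$ be any set of $2^b$ vectors with $Q=-Q$. The vectors $(u_j,y_j)\in\{\pm1\}^d$ are distinct and have sum zero. They form a minimal zero-sum sequence because the $u_j$ do. The set $Q$ is recovered by projection, and the number of choices for it is $\binom{2^b}{2^{b-1}}\geq2^{2^{b-1}}$.
\end{proof}

\section{Main Result}

\begin{teo}\label{main}
Each of the numbers $\log D_0(n)$, $\log E(n)$ and $\log\log I(n)$ is equal to
$$
n-\big(2+o(1)\big)\frac{n}{\log n}.
$$
\end{teo}

\begin{proof}
Put $d=n-1$. Given an indecomposable regular hypergraph on $[n]$, apply Theorem \ref{upper} to the sequence of vectors $v_S$ of its edges and to the negative of this sequence. Every edge is counted in at least one of the two applications. Hence
$$
D_0(n)\leq E(n)\leq2\cdot2^{d-(2-o(1))d/\log d}.
$$
By Corollary \ref{length}, every edge has multiplicity less than $(2n)^n$. The hypergraph is therefore described by a list of $E(n)$ subsets of $[n]$, each with a multiplicity in $\{0,\dots,(2n)^n-1\}$. It follows that
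$$
\log I(n)\leq E(n)\cdot n\log(4n).
$$
This proves the three upper bounds.

For the lower bounds, fix $\varepsilon>0$ and apply Lemma \ref{dictionary}(b) to the sets of Proposition \ref{lower}. Distinct vectors give distinct edges. We obtain at least $2^{2^{b-1}}$ simple indecomposable regular hypergraphs on $[n]$, each with $2^b$ edges and degree $2^{b-1}$. So each of $D_0(n)$, $E(n)$ and $\log I(n)$ is at least $2^{b-1}$, where $b\geq d-(2+\varepsilon)d/\log d$. Since $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

The hypergraphs constructed above are simple, and $\log n!$ is negligible compared with $2^{b-1}$. Hence the formula for $I(n)$ remains valid if we count only simple hypergraphs, or count up to isomorphism.

\section{An Application}

Let $n\geq2$. The primitive ray generators of the fan of $\bar L_n$ are the vectors $v_S$ with $\varnothing\neq S\subsetneq[n]$ (see \cite{lm}). Let $D_S$ be the invariant prime divisor of $v_S$. The map $\gamma\mapsto(D_S\cdot\gamma)_S$ identifies the lattice of numerical classes of integral $1$-cycles with the lattice of integer relations $\sum a_Sv_S=0$. Under this identification, the cone of moving curves $\overline{Mov}(\bar L_n)$ is given by the inequalities $a_S\geq0$ (see \cite[Section 2.3]{mon}).

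By \cite[Section 5.3]{mon}, the extremal rays of this cone are the nonnegative relations whose support is minimally dependent. Such a support has at most $n$ elements and determines the ray. So there are at most $2^{n^2}$ extremal rays, and a class on one of them has positive intersection with at most $n$ of the divisors $D_S$.

The \emph{Hilbert basis} of the cone is the set of its nonzero lattice points that are not sums of two nonzero lattice points of the cone.

\begin{cor}\label{toric}
The Hilbert basis of the cone of moving curves of $\bar L_n$ has
$$
2^{2^{n-(2+o(1))n/\log n}}
$$
elements. The largest number of invariant prime divisors having positive intersection with one of these classes is $2^{n-(2+o(1))n/\log n}$.
\end{cor}

\begin{proof}
Associate to a nonzero lattice point $\gamma$ of the cone the hypergraph in which $S$ has multiplicity $D_S\cdot\gamma$. This identifies the Hilbert basis with the set of indecomposable regular hypergraphs on $[n]$, apart from the one whose only edge is $[n]$. The distinct edges correspond to the divisors with $D_S\cdot\gamma>0$. Both statements now follow from Theorem \ref{main}.
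\end{proof}

\end{document}
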